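\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\Km}{K_{\mathrm{mix}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Focal maps, mixed curvature and a conjecture of Toponogov]
{\textbf{Focal maps, mixed curvature and a conjecture of Toponogov}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toponogov conjectured that a totally geodesic foliation of a closed
manifold with positive mixed sectional curvature satisfies $\nu<\rho(n)$,
where $\nu$ is the dimension of the leaves, $n$ is their codimension and
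$\rho$ is the Radon-Hurwitz number.

In this paper, the conjecture is disproved by deforming the metrics of
focal submanifolds of isoparametric hypersurfaces. Our examples realize
every pair $1\leq\nu<n$. This is optimal for fibrations, for which the
conjectured inequality therefore holds exactly in the codimensions
$1,2,4$ and $8$.

We also give counterexamples whose mixed curvature is pinched arbitrarily
close to a constant, and simply connected homogeneous counterexamples of
positive Ricci curvature.
\end{abstract}

\section{Introduction}

Let $M^{n+\nu}$ be a Riemannian manifold with a foliation whose leaves
have dimension $\nu\geq1$ and codimension $n\geq 1$. The foliation is
\emph{totally geodesic} if every leaf is a totally geodesic submanifold.
A plane spanned by a vector tangent to a leaf and a vector normal to it is
called \emph{mixed}, and its sectional curvature is denoted by $\Km$. The
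Hopf fibrations are the model examples with $\Km>0$.

Write $n=(2j+1)2^{4a+b}$ with $0\leq b\leq3$, and let $\rho(n)=8a+2^b$ be
the \emph{Radon-Hurwitz number}. By Adams \cite{Ad62}, $\rho(n)-1$ is the
largest number of pointwise independent vector fields on $S^{n-1}$. One
has $\rho(n)=1$ for odd $n$, and $\rho(n)\leq 2\log_2n+2$ in general.
Moreover $\rho(n)\leq n$, with equality only for $n=1,2,4,8$.

In 1970, D. Ferus \cite{Fe70} proved that if the leaves are complete and
totally geodesic, and $\Km$ is a positive constant, then
\begin{equation}\label{ferus}
\nu<\rho(n).
\end{equation}
The same inequality holds for a Riemannian submersion with totally
geodesic fibers and $\Km>0$, since this is a fat bundle in the sense of
Weinstein \cite{We80}. V. A. Toponogov proposed that positivity alone
should suffice (see \cite{Ro98} and \cite{Ro14}).

\begin{conj}\label{topo}
Inequality \eqref{ferus} holds for every totally geodesic foliation of a
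closed Riemannian manifold with $\Km>0$.
\end{conj}

The closest earlier work is that of V. Rovenski, collected in \cite{Ro98}.
He obtained \eqref{ferus} under an extra hypothesis, which ties the
pinching of $\Km$ to a bound on the conullity tensor of the foliation. He
proved the weaker inequality $\nu<n$ for foliations with compact leaves.
He also found local examples, near a single closed geodesic, where
\eqref{ferus} fails. To our knowledge, no closed example violating
\eqref{ferus} was known.

To state our results, we recall a construction of Qian and Tang
\cite{QT16}, which builds on \cite{FKM81}. Let $\{P_0,\dots,P_m\}$ be a
symmetric Clifford system on $\R^{2l}$, that is, a set of symmetric
matrices with $P_\alpha P_\beta+P_\beta P_\alpha=2\delta_{\alpha\beta}I$.
They studied the two nested sequences
\begin{align*}
M_i&=\{x\in S^{2l-1}~|~\la P_0x,x\ra=\dots=\la P_ix,x\ra=0\},\\
N_i&=\{x\in S^{2l-1}~|~\la P_0x,x\ra^2+\dots+\la P_ix,x\ra^2=1\},
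\end{align*}
in which each member is a minimal isoparametric hypersurface of the next
larger one. The associated \emph{focal maps}
$$M_{i}\to S^{l-1},\quad x\mapsto\tfrac1{\sqrt2}(x+P_{i}x),
\qquad\qquad
N_{i}\to S^{l-1},\quad x\mapsto\tfrac1{\sqrt2}(x+P_{i+1}x)$$
have round totally geodesic fibers, and yet they are not Riemannian
submersions (\cite{QT16}, Proposition 2.2 and Remark 2.1).

This observation is our starting point. The focal map of $M_1$ has fibers
of dimension $l-2$ and codimension $l-1$, far beyond \eqref{ferus}. Its
mixed curvature vanishes on many planes. We show that the term of the
metric which prevents it from being a Riemannian submersion can be altered
so that all mixed curvatures become positive.

\begin{thm}\label{main}
Let $l\geq3$, and let $B'$ be any closed connected manifold, possibly a
point. Then $M_1\times B'$ has a Riemannian metric such that the fibers of
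$$\pi:M_1\times B'\to S^{l-1}\times B',$$
the product of the focal map and the identity, are totally geodesic round
spheres $S^{l-2}$, and $\Km>0$ everywhere.
\end{thm}

Together with Rovenski's bound, this determines all the possible
dimensions.

\begin{cor}\label{pairs}
Let $\nu,n\geq1$. There is a closed Riemannian manifold with a totally
geodesic fibration of fiber dimension $\nu$, codimension $n$ and $\Km>0$
if and only if $\nu<n$. In particular, Conjecture \ref{topo} fails in
every codimension $n\neq1,2,4,8$.
\end{cor}

One may hope to save the conjecture by a pinching assumption. The second
sequence shows that no pinching constant is sufficient.

\begin{thm}\label{pinch}
Let $\{P_0,P_1,P_2,P_3\}$ be a symmetric Clifford system on $\R^{2l}$,
where $l$ is any multiple of $4$, and let $0<\delta<1$. Then
$N_1\cong S^{l-1}\times S^1$ has a Riemannian metric such that the fibers
of the focal map are closed geodesics and $\delta\leq\Km\leq1$.
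\end{thm}

Here $\nu=1=\rho(l-1)$, and the first example is $S^3\times S^1$.
Homogeneity and positive Ricci curvature do not save the conjecture
either.

\begin{thm}\label{homog}
Let $\nu\geq1$ and $s\geq\max\{\nu,3\nu-4\}$. The group $\mathrm{SU}(2)^s$
has left-invariant metrics, arbitrarily close to a bi-invariant one, such
that the left cosets of a $\nu$-dimensional torus are totally geodesic and
$\Km>0$.
\end{thm}

These metrics have positive Ricci curvature, and they violate
\eqref{ferus} whenever $n=3s-\nu$ is odd, for instance on $S^3\times S^3$.

\begin{rem}
1). The upper bound in Corollary \ref{pairs} concerns fibrations. We do
not decide whether $\nu\geq n$ can occur when the leaves are non-compact.
We also make no claim about manifolds all of whose sectional curvatures
are positive.

2). Two devices in the proof of Theorem \ref{main} have precedents.
Higher variations of curvature on flat planes were studied by Bourguignon,
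Deschamps and Sentenac \cite{BDS72}. Placing the components of a
perturbation on disjoint supports, so that their squares add, is familiar
from convex integration \cite{DS17}.
\end{rem}

The paper is arranged in the following way. Section 2 gives a formula for
the mixed curvature of a totally geodesic fibration. In Section 3 we
construct functions on a sphere of which at most one fails to be convex at
any point. These are used in Section 4 to prove Theorem \ref{main} and
Corollary \ref{pairs}. Theorems \ref{pinch} and \ref{homog} are proved in
Section 5.

\section{Mixed curvature of totally geodesic fibrations}

This section collects the standard facts that we need, with proofs. Let
$\pi:(M,g)\to B$ be a submersion with compact fibers. No metric is given
on $B$. Vectors tangent to the fibers are \emph{vertical}, and vectors
orthogonal to them are \emph{horizontal}. For a vector or a vector field
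$Y$ on $B$, we denote its horizontal lift by $Y^*$. The flow of $Y^*$ maps
fibers to fibers.

\begin{lem}[cf.\ \cite{He60}]\label{hermann}
The fibers are totally geodesic if and only if the flows of all the fields
$Y^*$ restrict to isometries between fibers.
\end{lem}

\begin{proof}
For a vertical field $X$ we have
$(\mathcal L_{Y^*}g)(X,X)=2g(\nabla_XY^*,X)=-2g(Y^*,\nabla_XX)$.
\end{proof}

Suppose from now on that the fibers are totally geodesic. Let $\gamma$ be
a geodesic in the fiber over $b\in B$, with $\gamma'(0)=X$. For
$Y,Z\in T_bB$ put
$$G_t(Y,Z)=g(Y^*,Z^*)|_{\gamma(t)},\qquad
\omega(Y,Z)=-\tfrac12\,g([Y^*,Z^*],X),$$
$$k(X,Y)=g(R(Y^*,X)X,Y^*).$$
The form $\omega$ does not depend on the extensions of $Y$ and $Z$,
because the vertical part of the bracket of horizontal fields is
tensorial. The condition $\Km>0$ means that $k(X,Y)>0$ for all nonzero $X$
and $Y$. Primes will denote derivatives at $t=0$, and $|\cdot|_G$ the norm
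of a covector with respect to $G_0$.

\begin{lem}\label{formula}
The vector $\nabla_XY^*$ is horizontal, and
\begin{align}
g(\nabla_XY^*,Z^*)&=\tfrac12G'(Y,Z)+\omega(Y,Z),\label{first}\\
k(X,Y)&=\big|\tfrac12G'(Y,\cdot)+\omega(Y,\cdot)\big|_G^2
-\tfrac12G''(Y,Y).\label{second}
\end{align}
\end{lem}

\begin{proof}
The first assertion holds because the fiber is totally geodesic. Extend
$X$ to a vertical field. Since $[X,Y^*]$ is vertical,
$$g(\nabla_XY^*,Z^*)=g(\nabla_{Y^*}X,Z^*)=-g(X,\nabla_{Y^*}Z^*).$$
Hence the skew part of this bilinear form in $Y,Z$ is $\omega$. Its
symmetric part is $\frac12G'$, which gives \eqref{first}.

By Lemma \ref{hermann}, the flow of $Y^*$ carries $\gamma$ to geodesics of
nearby fibers, and these are geodesics of $M$. So $Y^*$ is a Jacobi field
along $\gamma$, and
\begin{equation}\label{jacobi}
\tfrac12G''(Y,Y)=|\nabla_XY^*|^2-k(X,Y).
\end{equation}
Now \eqref{second} follows from \eqref{first}.
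\end{proof}

The next statement is the case of Rovenski's bound that we use.

\begin{prop}[\cite{Ro98}]\label{upper}
If the fibers are compact and totally geodesic and $\Km>0$, then $\nu<n$.
\end{prop}

\begin{proof}
Fix $0\neq Y\in T_bB$, and take a point of the fiber over $b$ where
$|Y^*|$ is minimal. For each vertical $X\neq0$ at this point,
$G'(Y,Y)=0$ and $G''(Y,Y)\geq0$. Thus $\nabla_XY^*$ is horizontal and
orthogonal to $Y^*$, and it is nonzero by \eqref{jacobi}. The linear map
$X\mapsto\nabla_XY^*$ is therefore an injection into a space of dimension
$n-1$.
\end{proof}

\section{Convex functions on spheres}

For a smooth function $f$ on the unit sphere $S^d$, let $C(f)$ be the
closed set of points where $\Hess f$ is not positive definite. It is never
empty, since it contains the maximum points of $f$. This section is
devoted to the following result.

\begin{prop}\label{convex}
For all $d,r\geq1$, there are smooth functions $f_1,\dots,f_r$ on $S^d$
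such that $C(f_1),\dots,C(f_r)$ are pairwise disjoint.
\end{prop}

We divide the proof into three lemmas.

\begin{lem}\label{large}
Let $A$ and $E$ be continuous fields of quadratic forms on a Euclidean
vector bundle over a compact space. Assume that $E\geq0$, and that
$A(v)>0$ whenever $v\neq0$ and $E(v)=0$. Then $A+\Lambda E$ is positive
definite for all large $\Lambda$.
\end{lem}

\begin{proof}
On the compact set of unit vectors with $A\leq0$, the form $E$ is bounded
below by a positive constant.
\end{proof}

Call a smooth function $u:S^d\to\R$ \emph{admissible} if for every
$c\in\R$ there is a smooth function $w$ on $S^d$ with
$C(w)\cap u^{-1}(c)=\emptyset$.

\begin{lem}\label{slabs}
If $S^d$ has an admissible function, then Proposition \ref{convex} holds
on $S^d$ for every $r$.
\end{lem}

\begin{proof}
Let $u$ be admissible. The open sets $\R\setminus u(C(w))$, as $w$ varies,
cover $\R$, and each of them contains the complement of $u(S^d)$. Hence
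there is $\tau>0$ with the following property: for every closed interval
$I$ of length $r\tau$, some smooth function $w_I$ has positive definite
Hessian on $u^{-1}(I)$.

Fix $i\in\{1,\dots,r\}$. The points of $A_i=(i+r\mathbb Z)\tau$ divide
$\R$ into intervals $I$ of length $r\tau$. For each of them choose a
smooth function $\zeta_I$ on $\R$, supported in the interior of $I$ and
equal to $1$ at the points of $I$ whose distance from $\partial I$ is at
least $\tau/3$. Put
$$f_i=\sum_I\zeta_I(u)\,w_I,$$
which is a finite sum. Then
$C(f_i)\subset\{\mathrm{dist}(u,A_i)\leq\tau/3\}$, and these sets are
disjoint for different $i$.
\end{proof}

The height function $x_0$ satisfies $\Hess x_0=-x_0\,g$, where $g$ is the
round metric. So every compact subset of an open hemisphere lies outside
some $C(w)$, and $x_0$ fails to be admissible only because of its equator.
We remove this defect by bending the levels near the equator.

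\begin{lem}\label{bend}
Let $d\geq2$. If there are smooth functions $w_1,w_2$ on $S^{d-1}$ with
$C(w_1)\cap C(w_2)=\emptyset$, then $S^d$ has an admissible function.
\end{lem}

\begin{proof}
Away from the poles, write the points of $S^d$ as
$(x_0,\sqrt{1-x_0^2}\,\theta)$ with $\theta\in S^{d-1}$. We regard
functions of $\theta$ as functions near the equator. Choose a smooth
$\chi:S^{d-1}\to[-1,1]$ which equals $1$ near $C(w_1)$ and $-1$ near
$C(w_2)$. Choose smooth functions $\psi_1,\psi_2\geq0$ on $S^{d-1}$,
supported in the interiors of $\{\chi=1\}$ and $\{\chi=-1\}$ respectively,
with $\psi_j>0$ on $C(w_j)$. Finally, let $\beta:\R\to[0,1]$ be smooth,
equal to $1$ on $[-\frac14,\frac14]$ and to $0$ outside
$[-\frac12,\frac12]$. For $0<\varepsilon<\frac18$, define
$$u=x_0-\varepsilon\beta(x_0)\chi(\theta),\qquad \Sigma_c=u^{-1}(c).$$

If $|c|>\varepsilon$, then $x_0$ has the sign of $c$ on $\Sigma_c$, and
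one of the functions $\pm x_0$ has positive definite Hessian there.

If $|c|\leq\varepsilon$, then $\Sigma_c$ is the graph
$x_0=c+\varepsilon\chi(\theta)$, and $T\Sigma_c=\ker du$. As
$\varepsilon\to0$, these graphs converge to the equator in $C^1$,
uniformly in $c$. The equator is totally geodesic, and the Hessian of
$w_j$ on $S^{d-1}$ is positive definite on the compact set $\{\psi_j=0\}$.
We may therefore fix $\varepsilon$ so small that, for $j=1,2$ and
$|c|\leq\varepsilon$,
\begin{equation}\label{tangential}
\Hess w_j>0\ \text{ on }T\Sigma_c\ \text{ at the points where }
\psi_j(\theta)=0.
\end{equation}
Here and below, Hessians are taken in $S^d$.

Assume $0\leq c\leq\varepsilon$, and put
$v=-\psi_1(\theta)(x_0-c-\varepsilon)$. At the points of $\Sigma_c$ over
the support of $\psi_1$, we have $x_0=c+\varepsilon$, and $dx_0$ vanishes
on $T\Sigma_c$. Near the other points of $\Sigma_c$, the function $v$ is
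zero. Consequently
$$\Hess v=(c+\varepsilon)\psi_1\,g\quad\text{on }T\Sigma_c.$$
By \eqref{tangential} and Lemma \ref{large}, the Hessian of
$w_1+\Lambda v$ is positive definite on $T\Sigma_c$ for large $\Lambda$.
Along $\Sigma_c$ we have $\Hess(u-c)^2=2\,du\otimes du$. A second
application of Lemma \ref{large} shows that
$$w=w_1+\Lambda v+\Lambda'(u-c)^2$$
has positive definite Hessian on $TS^d|_{\Sigma_c}$ for large $\Lambda'$.
Multiplying by $\beta(x_0)$ extends $w$ smoothly to $S^d$ without changing
it near $\Sigma_c$.

For $-\varepsilon\leq c\leq0$, use $w_2$ and
$v=\psi_2(\theta)(x_0-c+\varepsilon)$, whose Hessian on $T\Sigma_c$ is
$(\varepsilon-c)\psi_2\,g$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{convex}:}
\begin{proof}
On $S^1$, choose $r$ disjoint closed arcs. For the $i$-th arc, take a
smooth function of mean zero which equals $1$ outside the arc, and let
$f_i$ have this function as its second derivative. This settles $d=1$.
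If the proposition holds on $S^{d-1}$, then it holds on $S^d$ by Lemmas
\ref{bend} and \ref{slabs}.
\end{proof}

\section{Counterexamples to Toponogov's conjecture}

On $\R^{2l}=\R^l\oplus\R^l$, take $P_0(u,v)=(v,u)$ and $P_1(u,v)=(u,-v)$.
Writing $x=\frac1{\sqrt2}(b,p)$, we identify
$$M_1=\{(b,p)\in\R^l\times\R^l~|~|b|=|p|=1,\ \la b,p\ra=0\}.$$
The focal map becomes $(b,p)\mapsto b$.

Embed $B'$ in a Euclidean space, and regard $B=S^{l-1}\times B'$ as a
submanifold of $\R^r=\R^l\times\R^{r-l}$. Tangent vectors $Y$ of $B$ are
then vectors in $\R^r$, with coordinates $Y_1,\dots,Y_r$. On
$M=M_1\times B'$ consider the $\R^l$-valued one-form
$$\vartheta=dp+\la p,db\ra\,b .$$
It takes values in $\{b,p\}^\perp$, and it restricts to $dp$ on the
fibers of $\pi:M\to B$. Let $\lambda>0$, and let $h$ be an inner product
on $T_{\pi(z)}B$ depending smoothly on $z\in M$. We define
\begin{equation}\label{metric}
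g=|\vartheta|^2+\frac1{2\lambda}\,h(d\pi,d\pi).
\end{equation}

\begin{rem}
When $B'$ is a point, twice the metric induced from $S^{2l-1}$ is of this
form, with $\lambda=\frac12$ and $h(Y,Y)=|Y|^2+\la p,Y\ra^2$. We will
replace $\la p,Y\ra^2$ by a term $\la p,Y\ra\la\xi(p),Y\ra$.
\end{rem}

A unit vertical vector $X$ at $(b,p,b')$ corresponds to a unit vector
$a\in\{b,p\}^\perp\subset\R^l$. The geodesic of the fiber in this
direction is $p(t)=\cos t\,p+\sin t\,a$. Let
$$\Pi=\mathrm{Span}\{p,a\}\subset T_{(b,b')}B,\qquad
JY=\la p,Y\ra a-\la a,Y\ra p .$$
Thus $J$ is the rotation of $\Pi$ with $Jp=a$, and it vanishes on the
orthogonal complement $\Pi^\perp$ of $\Pi$ in $T_{(b,b')}B$.

\begin{lem}\label{stiefel}
For the metric \eqref{metric}, the fibers of $\pi$ are totally geodesic
unit spheres, and
$$2\lambda\,k(X,Y)
=\big|\tfrac12h'(Y,\cdot)-\lambda\la JY,\cdot\ra\big|_h^2
-\tfrac12h''(Y,Y),$$
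where $h$ is differentiated along $p(t)$.
\end{lem}

\begin{proof}
The horizontal distribution is $\ker\vartheta$. A curve is horizontal
exactly when $p$ is parallel along $b$ in $TS^{l-1}$. So the flows of
horizontal lifts are isometries between fibers, and Lemma \ref{hermann}
applies. Next,
$$d\vartheta=d\la p,db\ra\,b-\la p,db\ra\wedge db ,$$
and $a\perp b$. Hence
$$g([Y^*,Z^*],X)=-\la d\vartheta(Y^*,Z^*),a\ra
=\la p,Y\ra\la a,Z\ra-\la p,Z\ra\la a,Y\ra=\la JY,Z\ra .$$
It remains to substitute $\omega=-\frac12\la J\cdot,\cdot\ra$ and
$G=h/(2\lambda)$ into \eqref{second}.
\end{proof}

For the Euclidean $h$, the mixed curvature is nonnegative, and it vanishes
precisely for $Y\in\Pi^\perp$. The next lemma provides the data which
remove these zeros.

\begin{lem}\label{data}
There are a smooth map $\xi:S^{l-1}\to\R^r$, smooth functions
$f_1,\dots,f_r$ on $S^{l-1}$ and a constant $c_0>0$ such that
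$$\la\xi(p),Y\ra^2+\sum_{i=1}^r\Hess f_i(a,a)\,Y_i^2\geq c_0|Y|^2$$
for all $p\in S^{l-1}$, all unit $a\in T_pS^{l-1}$ and all $Y\in\R^r$.
\end{lem}

\begin{proof}
Take $f_1,\dots,f_r$ from Proposition \ref{convex}. Choose smooth
functions $\chi_i$ with pairwise disjoint supports and $\chi_i=1$ on
$C(f_i)$. By Lemma \ref{large}, there are $\Lambda,c_0>0$ such that
$\Lambda^2\chi_i^2+\Hess f_i(a,a)\geq c_0$ for all $i$ and all unit $a$.
Put $\xi=\Lambda(\chi_1,\dots,\chi_r)$. Since the supports are disjoint,
$\la\xi,Y\ra^2=\Lambda^2\sum_i\chi_i^2Y_i^2$, and the inequality follows.
\end{proof}

We can now prove the main result.

\noindent\textbf{Proof of Theorem \ref{main}:}
\begin{proof}
Fix $\xi$, $f_i$ and $c_0$ as in Lemma \ref{data}. We use the metric
\eqref{metric} with $h=\la\cdot,\cdot\ra+\varepsilon H+\varepsilon^2q$,
where the symmetric forms $H$ and $q$ are given by
\begin{align*}
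H(Y,Y)&=2\la p,Y\ra\la\xi(p),Y\ra,\\
q(Y,Y)&=-\frac1\lambda\Big(\sum_{i=1}^rf_i(p)Y_i^2
+\frac12\la\xi(p),Y\ra^2\Big).
\end{align*}
We will first choose $\lambda$ large, and then $\varepsilon$ small. In
particular, $h$ will be positive definite.

\emph{Step 1. Expansion in $\varepsilon$.} Fix a unit vertical vector $X$,
with $p(t)$, $\Pi$ and $J$ as above. Every $Y\in T_{(b,b')}B$ can be
written uniquely as
$$Y=W+\varepsilon Z,\qquad W\in\Pi^\perp,\quad Z\in\Pi .$$
Put
$$\varphi(t)=\la\xi(p(t)),W\ra,\qquad \eta(t)=\varphi(t)\,p(t)\in\Pi .$$
Since $\la p(t),W\ra=0$ for all $t$, along the geodesic we have
$$H(W,\cdot)=\la\eta(t),\cdot\ra,\qquad H(W,W)=0 .$$
With $\sigma^2=|W|^2+|Z|^2$ and $JW=0$, it follows that
\begin{align*}
\tfrac12h'(Y,\cdot)-\lambda\la JY,\cdot\ra
&=\varepsilon\la\tfrac12\eta'-\lambda JZ,\cdot\ra
+O(\varepsilon^2\sigma),\\
\tfrac12h''(Y,Y)
&=\varepsilon^2\big(\la\eta'',Z\ra+\tfrac12q''(W,W)\big)
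+O(\varepsilon^3\sigma^2).
\end{align*}
The norm $|\cdot|_h$ differs from the Euclidean one by a factor
$1+O(\varepsilon)$. So Lemma \ref{stiefel} gives
\begin{equation}\label{expansion}
2\lambda\,k(X,Y)=\varepsilon^2\big(F(W,Z)+O(\varepsilon\sigma^2)\big),
\end{equation}
where
$$F(W,Z)=\big|\tfrac12\eta'-\lambda JZ\big|^2-\la\eta'',Z\ra
-\tfrac12q''(W,W).$$
The quadratic form $F$ does not depend on $\varepsilon$. For fixed
$\lambda$, the error terms are uniform in $X$, because $M$ is compact.

\emph{Step 2. Positivity of $F$.} The vectors $\eta'$, $\eta''$ and $Z$
lie in $\Pi$, where $J$ is skew and orthogonal. Completing the square, we
get
\begin{multline*}
\big|\tfrac12\eta'-\lambda JZ\big|^2-\la\eta'',Z\ra\\
=\Big|\tfrac12\eta'-\lambda JZ+\frac1{2\lambda}J\eta''\Big|^2
+\frac1{2\lambda}\la J\eta',\eta''\ra-\frac1{4\lambda^2}|\eta''|^2 .
\end{multline*}
At $t=0$ we have $\eta'=\varphi'p+\varphi a$ and
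$\eta''=(\varphi''-\varphi)p+2\varphi'a$. Therefore
$$\la J\eta',\eta''\ra=\varphi^2+2\varphi'^2-\varphi\varphi'' .$$
Since $p(t)$ is a geodesic of $S^{l-1}$, the definition of $q$ gives
$$-\tfrac12q''(W,W)=\frac1{2\lambda}
\Big(\sum_i\Hess f_i(a,a)W_i^2+\varphi'^2+\varphi\varphi''\Big).$$
The terms $\varphi\varphi''$ cancel, and we arrive at
\begin{multline*}
F(W,Z)=\Big|\tfrac12\eta'-\lambda JZ+\frac1{2\lambda}J\eta''\Big|^2\\
+\frac1{2\lambda}\Big(\varphi^2+3\varphi'^2
+\sum_i\Hess f_i(a,a)W_i^2\Big)-\frac1{4\lambda^2}|\eta''|^2 .
\end{multline*}
By Lemma \ref{data}, the expression in the round brackets is at least
$c_0|W|^2$. Moreover $|\eta''|^2\leq C_0|W|^2$, with a constant $C_0$
depending only on $\xi$. Fix $\lambda>C_0/c_0$. Then
$$F(W,Z)\geq\Big|\tfrac12\eta'-\lambda JZ+\frac1{2\lambda}J\eta''\Big|^2
+\frac{c_0}{4\lambda}|W|^2 .$$
If the right side vanishes, then $W=0$, hence $\eta\equiv0$, and hence
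$Z=0$. Thus $F$ is positive definite.

\emph{Step 3. Conclusion.} The form $F$ depends continuously on $X$, which
ranges over a compact set. So $F(W,Z)\geq c_1\sigma^2$ with $c_1>0$
independent of $X$. By \eqref{expansion}, for sufficiently small
$\varepsilon>0$ we have $k(X,Y)>0$ for every unit vertical $X$ and every
$Y\neq0$. The assertion about the fibers is part of Lemma \ref{stiefel}.
\end{proof}

\noindent\textbf{Proof of Corollary \ref{pairs}:}
\begin{proof}
The condition $\nu<n$ is necessary by Proposition \ref{upper}. Conversely,
if $1\leq\nu<n$, apply Theorem \ref{main} with $l=\nu+2$ and any $B'$ of
dimension $n-\nu-1$. If $n\neq1,2,4,8$, then $\rho(n)\leq n-1$, so the
example with $\nu=n-1$ violates \eqref{ferus}.
\end{proof}

\begin{rem}
For $l\geq4$ the manifold $M_1$ is simply connected. As $B'$ is arbitrary,
every finitely presented group is the fundamental group of a
counterexample to Conjecture \ref{topo}.
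\end{rem}

\section{Pinched and homogeneous examples}

The examples in this section do not use Section 3, and their mixed
curvature can be computed exactly.

\noindent\textbf{Proof of Theorem \ref{pinch}:}
\begin{proof}
Let $S^{l-1}$ be the unit sphere in the $(+1)$-eigenspace $V$ of $P_2$.
Put $J=P_1P_0$ and $P(t)=\cos t\,P_0+\sin t\,P_1=e^{tJ}P_0$. The map
$$(y,t)\mapsto\tfrac1{\sqrt2}(y+P(t)y)$$
identifies $S^{l-1}\times S^1$ with $N_1$, and the focal map with the
projection to $y$.

Both $J$ and $P(t)P_3$ are orthogonal complex structures on $V$. Let
$D=\{y,Jy\}^\perp\subset V$, which is $J$-invariant, and let
$\eta=P(t)P_3y$. We have $J=-P(t)P(t+\frac\pi2)$, so that
$$\la\eta,Jy\ra=-\la P_3y,P(t+\tfrac\pi2)y\ra=0 .$$
Thus $\eta$ is a unit vector in $D$, with $\eta'=J\eta$ and
$\eta''=-\eta$.

Write a tangent vector of $S^{l-1}$ as $Y=cJy+Z$ with $Z\in D$, and put
$U=Z+c\eta\in D$. With $\alpha(Y)=\la Jy,Y\ra$, define
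$$g=(dt-\lambda\alpha)^2+G,\qquad G(Y,Y)=|U|^2+\varepsilon^2c^2 .$$
Horizontal lifts rotate the circles, so these are geodesics by Lemma
\ref{hermann}. Since $d\alpha(Y,\bar Y)=2\la JY,\bar Y\ra$, for
$X=\partial_t$ we find
$$\omega(Y,\bar Y)=-\lambda\la JZ,\bar Z\ra
=-\lambda\la JU-cJ\eta,\bar U\ra-\lambda\bar c\la U,J\eta\ra .$$
For fixed $Y$ we have $U'=cJ\eta$ and $U''=-c\eta$. Hence
\begin{align*}
\tfrac12G'(Y,\bar Y)+\omega(Y,\bar Y)
&=\la(\tfrac12+\lambda)cJ\eta-\lambda JU,\bar U\ra
+(\tfrac12-\lambda)\la U,J\eta\ra\bar c,\\
\tfrac12G''(Y,Y)&=c^2-c\la U,\eta\ra .
\end{align*}
The pair $(\bar U,\varepsilon\bar c)$ gives orthonormal coordinates for
$G$. Therefore \eqref{second} yields
\begin{multline*}
k(X,Y)=\lambda^2|U|^2+\big((\tfrac12+\lambda)^2-1\big)c^2\\
+(1-\lambda-2\lambda^2)\,c\la U,\eta\ra
+\frac{(\lambda-\frac12)^2}{\varepsilon^2}\la U,J\eta\ra^2 .
\end{multline*}
Choose $\lambda=\frac12+\frac{\varepsilon^2}8$. The four coefficients are
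then
$$\tfrac14+O(\varepsilon^2),\qquad
\tfrac14\varepsilon^2+O(\varepsilon^4),\qquad
O(\varepsilon^2),\qquad O(\varepsilon^2).$$
As $2\varepsilon|c||U|\leq G(Y,Y)$, we obtain
$k(X,Y)=(\frac14+O(\varepsilon))G(Y,Y)$. So $\Km$ converges uniformly to
$\frac14$ as $\varepsilon\to0$. Taking $\varepsilon$ small and rescaling
the metric completes the proof.
\end{proof}

\begin{rem}
By Ferus's theorem, the value $\delta=1$ cannot be attained. Accordingly,
the metrics above degenerate as $\delta\to1$.
\end{rem}

For the last theorem, let $\mathcal G$ be a compact Lie group with a
bi-invariant metric $\la\cdot,\cdot\ra$. Let $T\subset\mathcal G$ be a
torus with Lie algebra $\mathfrak k$, and put
$\mathfrak m=\mathfrak k^\perp$. Given a positive definite symmetric
operator $S$ on $\mathfrak m$ and $\lambda>0$, consider the left-invariant
metric
$$g=\lambda\la\cdot,\cdot\ra|_{\mathfrak k}
\oplus\la S\cdot,\cdot\ra|_{\mathfrak m}.$$

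\begin{lem}\label{group}
The fibers of $\mathcal G\to\mathcal G/T$ are totally geodesic. If
$\lambda$ exceeds all the eigenvalues of $S$, then $k(X,Y)\geq0$ for
$X\in\mathfrak k$ and $Y\in\mathfrak m$, with equality only if
$[X,Y]=[X,SY]=0$.
\end{lem}

\begin{proof}
Since $[\mathfrak k,\mathfrak k]=0$ and
$[\mathfrak k,\mathfrak m]\subset\mathfrak m$, the Koszul formula gives
$\nabla_XX'=0$ for $X,X'\in\mathfrak k$. This proves the first assertion,
and shows that $\exp(tX)$ is a geodesic.

Let $A=\mathrm{ad}_X|_{\mathfrak m}$ and $C=AS-SA$. In the left
trivialization, $Y^*=e^{-tA}Y$ along $\exp(tX)$. Hence
$$G'(Y,Z)=\la CY,Z\ra,\qquad G''(Y,Y)=-2\la CY,AY\ra,\qquad
\omega(Y,Z)=-\tfrac\lambda2\la AY,Z\ra .$$
Writing $\|v\|^2=\la S^{-1}v,v\ra$, we deduce from \eqref{second} that
\begin{align*}
k(X,Y)&=\tfrac14\|CY-\lambda AY\|^2+\la CY,AY\ra\\
&=\tfrac14\|ASY+SAY-\lambda AY\|^2+\la(\lambda-S)AY,AY\ra .
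\end{align*}
Both terms in the last line are nonnegative. If they vanish, then $AY=0$,
and then $ASY=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{homog}:}
\begin{proof}
Let $\mathcal G=\mathrm{SU}(2)^s$. Its Lie algebra is
$\mathfrak t\oplus\mathfrak m_1\oplus\dots\oplus\mathfrak m_s$, where
$\mathfrak t=\R^s$ is the diagonal subalgebra and $\mathfrak m_i$ is the
root plane of the $i$-th factor. Define
$$\mathfrak k=\{(f(1),\dots,f(s))~|~f\in\R[x],\ \deg f<\nu\}
\subset\mathfrak t .$$
This is a rational subspace of dimension $\nu$, so it generates a torus
$T$. A nonzero $X\in\mathfrak k$ has at most $\nu-1$ vanishing
coordinates. Thus the kernel of $\mathrm{ad}_X$ on $\mathfrak m$ is
contained in one of the finitely many spaces
$$L_I=(\mathfrak t\cap\mathfrak m)\oplus\bigoplus_{i\in I}\mathfrak m_i,
\qquad |I|=\nu-1 .$$
The assumption $s\geq3\nu-4$ says that
$$2\dim L_I=2(s+\nu-2)\leq3s-\nu=\dim\mathfrak m .$$
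So there are injective linear maps $L_I\to L_I^\perp$, and each of them is
the off-diagonal block of a symmetric operator on $\mathfrak m$. It
follows that the symmetric operators $S$ for which this block is not
injective form a proper algebraic subset.

Choose $S$ close to the identity and outside all these subsets, and choose
$\lambda$ slightly larger than the eigenvalues of $S$. If $X\neq0$ and
$k(X,Y)=0$, then by Lemma \ref{group} both $Y$ and $SY$ lie in some $L_I$.
This forces $Y=0$. Hence $\Km>0$ at the identity, and therefore everywhere
by left invariance.
\end{proof}

\end{document}
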